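# The complete correlation function of a Bose-Einstein condensate from a polylogarithmic number of local equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, in the Bogoliubov approximation, the first order correlation function $G^{(1)}(x,y)$ of a trapped condensate can be obtained for all pairs of points from a small set of linear equations, without eigenvectors or operator square roots. For the ground state in a convex trap in $d\le3$ dimensions, $O(\Lambda^{d+3})$ equations give a uniform error $\varepsilon$. Here $\Lambda$ is logarithmic in $1/\varepsilon$, in the coupling constant and in the trap strength. On a lattice of $n$ sites the whole calculation takes $n$ operations, up to logarithmic factors. Double wells and arbitrary stable condensates are covered at an explicit additional cost. The solutions found at $T=0$ also give $G^{(1)}$ at every temperature.

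## I. Introduction

Spatial coherence is a defining property of a Bose-Einstein condensate, and it is measured directly in atomic gases [1]. Experiments also resolve the quantum depletion [2]. The coherence, the depletion and the momentum distribution are all contained in the first order correlation function $G^{(1)}(x,y)$.

In the Bogoliubov approximation $G^{(1)}$ is a sum over quasiparticle modes. Recent eigenvalue solvers find a fixed number of modes on a grid of $n$ points in a time of order $n\ln n$ [3], but the sum converges slowly. In a uniform three-dimensional gas the amplitudes obey $v_k^2\propto k^{-4}$, so an error $\varepsilon$ in the depletion requires about $\varepsilon^{-3}$ modes. A standard full diagonalization takes $n^3$ operations.

Montina and Arimondo [4] replaced the mode sum by a differential equation. Each solution gives $G^{(1)}(x,y)$ for one point $y$, or for one weighted average over $y$. The source contains a nonlocal operator square root, the zero mode needs a regulator, and no error estimate is given. As they point out, little is gained over diagonalization when the complete function is wanted.

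For fermions, pole expansions have been combined with Krylov solvers, which need one linear problem per grid point [5]. They have also been combined with selected inversion, which gives selected matrix elements in $n^2$ operations in three dimensions [6]. Functions of elliptic operators are known to have compressed representations [7]. The result closest to ours is that of Schäfer and Owhadi, who recover the inverse of a positive self-adjoint elliptic operator from $O(\ln^{d+1}(1/\varepsilon))$ solutions [8]; see also [9]. Their constants depend on the operator. The Bogoliubov problem involves a family of non-self-adjoint operators whose coefficients diverge in the Thomas-Fermi limit, so these theorems do not apply to it.

Our aim is to obtain the complete function at a cost that depends only logarithmically on the accuracy and on the physical parameters. For convex traps we prove that polylogarithmically many equations suffice, and that the total work on a lattice is nearly linear in $n$. To our knowledge neither bound was known. They rest on one observation: if the fluctuations are averaged over cells with the condensate as a weight, every length scale of the problem obeys estimates with universal constants.

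Several tools are borrowed. Propagators with a block-averaging mass term, and their decay by the Combes-Thomas method, come from Bałaban's renormalization group [10]. Treating distant sources in a single equation is the probing technique [8,11]. We also use the skeleton approximation of Stieltjes functions [12], the log-concavity of the condensate [13], and the Payne-Weinberger inequality [14].

Section II treats the continuum at $T=0$. Section III applies the result to specific traps, and Sec. IV counts the operations on a lattice. Section V extends everything to nonzero temperature.

## II. Correlation function

We enclose the trap in a cube $\Omega=(0,1)^d$, $d\le3$, with hard walls, and set $\hbar^2/2m=k_B=1$. Throughout, $\lesssim$ and $O(\cdot)$ hide only numerical constants, and $\mathrm{Re}\,X=(X+X^\dagger)/2$.

The potential $V$ is bounded. The condensate wave function $\psi$ is regarded as known. It is bounded, normalized to one and possibly complex, and it satisfies

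$$L\psi=0,\qquad L=-\nabla^2+V+g|\psi|^2-\mu. \tag{1}$$

The number $N$ of condensed atoms is included in $g$. On pairs $w=(u,v)$ define

$$K=L+W,\qquad W=g\begin{pmatrix}|\psi|^2&\psi^2\\ \psi^{*2}&|\psi|^2\end{pmatrix},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{2}$$

We use the number-conserving form of the theory [15], in which the fluctuations are orthogonal to $\psi$. Let $\Pi$ project onto the orthogonal complement of $z_\pm=(\psi,\pm\psi^*)/\sqrt2$. It commutes with $\sigma$, and $K_\perp\equiv\Pi K\Pi=L+\Pi W\Pi$. Inverses involving $K_\perp$ are taken on the range of $\Pi$.

We assume that the condensate is stable, that is, $K_\perp\ge\kappa\Pi$ for some $0<\kappa\le1$. The physical parameters are collected in

$$B=1+\kappa^{-1}+\|V-\mu\|_\infty+\|g\psi^2\|_\infty . \tag{3}$$

**Modes.** The modes serve only in the proofs. The operator $Z=K_\perp^{-1/2}\sigma K_\perp^{-1/2}$ is compact, self-adjoint and injective. Let $\zeta_\lambda$ be an orthonormal eigenbasis, with eigenvalues $1/E_\lambda$. Then $|E_\lambda|\ge\kappa$, and

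$$w_\lambda=(u_\lambda,v_\lambda)=|E_\lambda|^{1/2}K_\perp^{-1/2}\zeta_\lambda=\mathrm{sgn}(E_\lambda)\,|E_\lambda|^{-1/2}\sigma K_\perp^{1/2}\zeta_\lambda \tag{4}$$

solves the Bogoliubov equations $K_\perp w_\lambda=E_\lambda\sigma w_\lambda$, with $\langle w_\lambda,\sigma w_\lambda\rangle=\mathrm{sgn}\,E_\lambda$. Each mode $(u,v)$ has a partner $(v^*,u^*)$ of opposite energy. At $T=0$ one has $G^{(1)}(x,y)=N\psi^*(x)\psi(y)+C(x,y)$, where

$$C(x,y)=\sum_{E_\lambda>0}v_\lambda(x)v_\lambda^*(y)=\sum_{E_\lambda<0}u_\lambda^*(x)u_\lambda(y). \tag{5}$$

Thus $C(x,y)=\Gamma_{11}(y,x)$, with $\Gamma=\sum_{E_\lambda<0}|w_\lambda\rangle\langle w_\lambda|$.

Inserting the two forms of Eq. (4) gives, in the sense of quadratic forms,

$$\begin{gathered}\sum_\lambda \mathrm{sgn}(E_\lambda)|w_\lambda\rangle\langle w_\lambda|=\sigma\Pi,\qquad \sum_\lambda|E_\lambda|\,|w_\lambda\rangle\langle w_\lambda|=\sigma K_\perp\sigma,\\ \sum_\lambda\frac{|E_\lambda|}{E_\lambda^2+\omega^2}|w_\lambda\rangle\langle w_\lambda|=\mathrm{Re}\,(K_\perp-i\omega\sigma)^{-1}.\end{gathered} \tag{6}$$

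Moreover $\sigma K_\perp\sigma\le K_\perp+2B\Pi\le4B^2K_\perp$, so $Z^2\ge K_\perp^{-2}/4B^2$. The square root is operator monotone, hence $K_\perp^{-1}\le2B|Z|$. By Eq. (4) this means $\|\sum c_\lambda w_\lambda\|^2\le2B\sum|c_\lambda|^2$, or equivalently

$$\sum_\lambda|\langle f,w_\lambda\rangle|^2\le2B\|f\|^2 . \tag{7}$$

**The zero mode.** For $\omega\ge\kappa$ consider the differential operator $A=A(\omega)=K-i\omega\sigma$. We have $Kz_-=0$, $Kz_+=Wz_+$ and $\sigma z_\pm=z_\mp$. With $w=c_+z_++c_-z_-+w_\perp$, the equation $Aw=f$ becomes

$$\begin{aligned}-i\omega c_+&=\langle z_-,f\rangle,\\ (K_\perp-i\omega\sigma)w_\perp&=\Pi f-c_+\Pi Wz_+,\\ -i\omega c_-&=\langle z_+,f\rangle-\langle Wz_+,c_+z_++w_\perp\rangle .\end{aligned} \tag{8}$$

This system is triangular, and $\|(K_\perp-i\omega\sigma)^{-1}\|\le1/\kappa$. Therefore $A$ is invertible, and

$$\Pi A^{-1}\Pi=(K_\perp-i\omega\sigma)^{-1},\qquad\|A^{-1}\|\lesssim B^5 . \tag{9}$$

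No regulator is needed.

**Choice of the frequencies.** The weight of a mode in $\Gamma$ is $|E|F(E^2)-\frac12\mathrm{sgn}\,E$, with

$$F(s)=\frac1{2\sqrt s}=\frac1\pi\int_0^\infty\frac{d\omega}{s+\omega^2}.$$

We use only two properties of this function:

$$F(s)=\int_{[0,\infty)}\frac{d\rho(t)}{s+t}\ \text{ with }\rho\ge0,\qquad F(s)\le s^{-1/2}+s^{-1}. \tag{10}$$

Fix an integer $l\ge1$. Put $t_k=\omega_k^2=\kappa^2e^{k/l}$ for $k=0,\dots,l^2$, and $q(s)=\prod_k(s-t_k)/(s+t_k)$. Since $q(-t)q(t)=1$, partial fractions in $s$ give the skeleton identity [12]

$$\frac{1-q(s)q(t)}{s+t}=\sum_k\frac{a_k(t)}{s+t_k},\qquad a_k(t)=-\frac{q(t)}{t-t_k}\,\operatorname*{Res}_{s=-t_k}q(s). \tag{11}$$

Let $\alpha_k=\int a_k\,d\rho$. Setting $s=t_i$ shows that these numbers solve the nonsingular Cauchy system

$$\sum_k\frac{\alpha_k}{t_i+t_k}=F(t_i),\qquad i=0,\dots,l^2. \tag{12}$$

Since $|q|\le1$ on $[0,\infty)$, the sum $\sum_k\alpha_k/(s+t_k)$ differs from $F(s)$ by at most $|q(s)|F(s)$. If $\kappa^2\le s\le\kappa^2e^l$, at least $l$ nodes lie within a factor $e$ of $s$. Each contributes at most $\tanh\frac12<\frac12$ to $|q(s)|$. For larger $s$ we have $F(s)\le2B^2e^{-l/2}$.

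To bound $\alpha_k$, note that $|q(t)/(t-t_k)|\le1/(t+t_k)$. The residue has modulus $2t_k\prod_{i\ne k}\coth(|i-k|/2l)$, and the logarithm of this product is at most $2\int_0^\infty\ln\coth(x/2l)\,dx=\pi^2l/2$. Hence

$$\sup_{s\ge\kappa^2}\Big|F(s)-\sum_k\frac{\alpha_k}{s+t_k}\Big|\le2B^2e^{-l/2},\qquad|\alpha_k|\le4e^{6l}. \tag{13}$$

Equations (6), (9) and (13) now give

$$\Gamma_l\equiv\Pi\Big[\sum_k\alpha_k\,\mathrm{Re}\,A(\omega_k)^{-1}-\frac\sigma2\Big]\Pi,\qquad\pm(\Gamma-\Gamma_l)\le2B^2e^{-l/2}\,\sigma K_\perp\sigma . \tag{14}$$

**Separation of the length scales.** It remains to find the whole operator $A^{-1}$ from few equations. A dyadic cube $Q\subset\Omega$ of level $j$ has side $h_Q=h_j=2^{-j}$. We assign it the mass $m_Q=m_j=1/(8h_j^2)$.

Given a positive weight $\varphi$, let $e_Q=1_Q\varphi/\|1_Q\varphi\|$, where $1_Q$ is the characteristic function of $Q$. Let $P_Q=|e_Q\rangle\langle e_Q|$ act on both components. We choose $\varphi$ and a bounded function $U\ge0$ such that

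$$K+U\ \ge\ \sum_{Q\in\mathcal P}m_Q\,(1_Q-P_Q) \tag{15}$$

for every finite partition $\mathcal P$ of $\Omega$ into dyadic cubes. Section III shows that such a choice always exists. For the ground state in a convex trap one can take $\varphi=\psi$ and $U=0$.

Call $Q$ *good* if $U\le m_Q/2$ on $Q$, and *bad* otherwise. Subcubes of a good cube are good. The maximal good cubes form a partition $\mathcal P_0$, and we denote their number by $n_*$. If $U=0$, then $n_*=1$.

Let $\mathcal P_j$ be obtained by cutting the cubes of $\mathcal P_0$ that are larger than $h_j$ into cubes of level $j$. Equation (15) gives

$$M_j\equiv\sum_{Q\in\mathcal P_j}m_QP_Q,\qquad \mathrm{Re}\,(A+M_j)=K+M_j\ge\frac{m_j}2 . \tag{16}$$

Thus $R_j=(A+M_j)^{-1}$ exists and $\|R_j\|\le2/m_j$.

The operator $R_j$ is screened on the scale $h_j$. To see this, let $\gamma=1/(16h_j)$, let $\chi$ be real with $|\nabla\chi|\le\gamma$, and consider $\mathrm{Re}\,[e^\chi(A+M_j)e^{-\chi}]$.

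- The trap, the interaction and the frequency term commute with $e^\chi$.
- The kinetic term changes by $-|\nabla\chi|^2\ge-\gamma^2$.
- The kernel of $P_Q$ is multiplied by $\cosh[\chi(x)-\chi(y)]$, which differs from one by at most $3\gamma^2h_Q^2$. The cubes are disjoint, so $M_j$ changes by at most $3\gamma^2/8$ in norm.

The total loss is less than $8\gamma^2=m_j/4$. Hence $\|e^\chi R_je^{-\chi}\|\le4/m_j$. For two sets $\Sigma,\Sigma'$, the choice $\chi=\gamma\,\mathrm{dist}(\cdot,\Sigma')$ gives

$$\|1_\Sigma R_j1_{\Sigma'}\|\le\frac4{m_j}\exp\Big[-\frac{\mathrm{dist}(\Sigma,\Sigma')}{16h_j}\Big]. \tag{17}$$

The same bound holds for $R_j^\dagger$. It does not involve $V$, $g$ or $\omega$.

Set $M_{-1}=0$, $R_{-1}=A^{-1}$ and $D_j=M_j-M_{j-1}$. For $j\ge1$, $D_j$ is a sum of blocks $m_j\sum_{Q'}P_{Q'}-m_{j-1}P_Q$. Here $Q$ runs over the good cubes of level $j-1$, and $Q'$ over the $2^d$ children of $Q$. Since $P_Q\le\sum_{Q'}P_{Q'}$, each block lies between $0$ and $m_j$.

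Applying the square root of the block to each $e_{Q'}$, in either component, gives $2^{d+1}$ functions $f_{Q,s}$ supported in $Q$. They satisfy $\|f_{Q,s}\|^2\le m_j$, and the block equals $\sum_s|f_{Q,s}\rangle\langle f_{Q,s}|$. Likewise $D_0=M_0$ is represented by the $2n_*$ functions $\sqrt{m_Q}\,e_Q$, $Q\in\mathcal P_0$, placed in either component.

The resolvent identity $R_{j-1}-R_j=R_{j-1}D_jR_j$ yields the exact formula

$$A^{-1}=R_J+\sum_{j=0}^J\sum_{Q,s}|R_{j-1}f_{Q,s}\rangle\langle R_j^\dagger f_{Q,s}| , \tag{18}$$

where the inner sum runs over the functions that represent $D_j$.

**The equations.** For $j\ge1$, give two good cubes of level $j-1$ the same color if their integer coordinates agree modulo $2r+1$. For each color and each $s$, let $S$ be the sum of the $f_{Q,s}$ of that color. We solve

$$\boxed{(K-i\omega\sigma+M_{j-1})X=S,\qquad(K+i\omega\sigma+M_j)Y=S.} \tag{19}$$

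These are second order differential equations with explicit sources. Their only nonlocal terms are averages over single cells.

Let $Q^+$ be the cube concentric with $Q$ and $2r+1$ times as wide. For $j=0$, each function $f_{Q,s}$ is a source by itself, and $Q^+=\Omega$. Writing $X_{Q,s},Y_{Q,s}$ for the solutions whose source contains $f_{Q,s}$, we define

$$\tilde R(\omega)=\sum_{j=0}^J\sum_{Q,s}|1_{Q^+}X_{Q,s}\rangle\langle1_{Q^+}Y_{Q,s}| . \tag{20}$$

The term $j=0$ agrees with that of Eq. (18). For $j\ge1$ we have

$$1_{Q^+}X_{Q,s}-R_{j-1}f_{Q,s}=1_{Q^+}R_{j-1}(S-f_{Q,s})-(1-1_{Q^+})R_{j-1}f_{Q,s}.$$

In both terms on the right, $R_{j-1}$ connects sets at distance at least $rh_{j-1}$. Also $\|S\|\le2^{5j/2}$. By Eq. (17) the difference has norm $\lesssim2^{j/2}e^{-r/16}$, and the same holds for $Y$. Each factor in Eqs. (18) and (20) has norm $\lesssim2^{j/2}$, and level $j$ has $\lesssim8^j$ terms. The error at level $j$ is therefore $\lesssim16^je^{-r/16}$. With $r=80J$,

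$$\|A^{-1}-\tilde R(\omega)\|\lesssim4^{-J}+16^Je^{-r/16}\lesssim4^{-J}. \tag{21}$$

This uses $O(J^{d+1}+n_*)$ equations for each frequency.

**Pointwise error.** To pass from operator bounds to values of $C(x,y)$, we need a continuity estimate. Let $H_0=-\nabla^2$ with hard walls, so that $K_\perp=H_0+\mathcal V$ with $\|\mathcal V\|\le3B$. Let $y_\lambda$ be the upper component of $\mathcal Vw_\lambda$. The Bogoliubov equations and Eq. (7) give

$$(H_0-E_\lambda)u_\lambda=-y_\lambda,\qquad\sum_\lambda|\langle f,y_\lambda\rangle|^2\lesssim B^3\|f\|^2 . \tag{22}$$

For $E_\lambda<0$ we have $u_\lambda=-\int_0^\infty e^{-t|E_\lambda|}e^{-tH_0}y_\lambda\,dt$. Since $\int_0^\infty\|H_0^{7/8}e^{-tH_0}\|\,dt$ is finite, Minkowski's inequality yields

$$\sum_{E_\lambda<0}|\langle f,H_0^{7/8}u_\lambda\rangle|^2\lesssim B^3\|f\|^2 . \tag{23}$$

In the sine basis, $\|H_0^{-7/8}\delta_x\|\lesssim1$ and

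$$\|H_0^{-7/8}(\delta_x-\delta_{x'})\|^2\lesssim\sum_{k\in\mathbb N^d}|k|^{-7/2}\big(|k|\,|x-x'|\big)^{1/4}\lesssim|x-x'|^{1/4}.$$

Write $C(x,y)=\langle\xi(x),\xi(y)\rangle$, with $\xi(x)=(u_\lambda(x))_{E_\lambda<0}\in\ell^2$. Taking these two functions as $f$ in Eq. (23), we obtain

$$\|\xi(x)\|\lesssim B^{3/2},\qquad\|\xi(x)-\xi(x')\|\lesssim B^{3/2}|x-x'|^{1/8}. \tag{24}$$

Now divide $\Omega$ into dyadic cells of side $\eta$. Let $\beta_x\ge0$ be a fixed smooth bump, rescaled to have unit integral and support in the cell containing $x$. We place it in the upper component. Our approximation is

$$\tilde\Gamma=\Pi\Big[\sum_k\alpha_k\,\mathrm{Re}\,\tilde R(\omega_k)-\frac\sigma2\Big]\Pi,\qquad\tilde C(x,y)=\langle\beta_y,\tilde\Gamma\beta_x\rangle . \tag{25}$$

We compare both $C$ and $\tilde C$ with $C^\eta(x,y)=\langle\beta_y,\Gamma\beta_x\rangle$. This kernel is obtained from $C$ by replacing $\xi(x)$ with $\int\beta_x\xi$, so Eq. (24) bounds $C-C^\eta$. The difference $C^\eta-\tilde C$ is bounded by Eqs. (13), (14) and (21), because $\|\beta_x\|^2\lesssim\eta^{-d}$ and $\langle\beta_x,\sigma K_\perp\sigma\beta_x\rangle\lesssim B\eta^{-d-2}$. We find

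$$|C-C^\eta|\lesssim B^3\eta^{1/8},\qquad|C^\eta-\tilde C|\lesssim\eta^{-d}\big(B^3\eta^{-2}e^{-l/2}+l^2e^{6l}4^{-J}\big). \tag{26}$$

The first bound also holds in trace norm, since $C$ and $C^\eta$ are products of Hilbert-Schmidt operators controlled by Eq. (24). The second holds in trace norm with an extra factor $\eta^{-d/2}$, since $C^\eta-\tilde C$ has rank at most $\eta^{-d}$.

We now choose $\eta$, then $l$, then $J$, so that each term is at most $\varepsilon/3$. This is possible with $\ln(1/\eta)$, $l$ and $J$ all $O(\ln(B/\varepsilon))$. We have proved the following.

**Result 1.** *Let $0<\varepsilon<1/2$ and $\Lambda=\ln(B/\varepsilon)$. For any stable condensate, the solutions of*

$$O\big(\Lambda^{d+3}+n_*\Lambda^2\big) \tag{27}$$

*equations (19) give, through Eqs. (20) and (25), a function $\tilde C$ with $|C(x,y)-\tilde C(x,y)|\le\varepsilon$ for all $x$ and $y$. The error is also at most $\varepsilon$ in trace norm.*

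The trace norm controls every bounded one-body observable. In particular it bounds the $L^1$ error of the momentum distribution.

## III. Trapped condensates

We now verify Eq. (15) and estimate $n_*$. Two known facts are needed.

The first is the weighted Payne-Weinberger inequality [14]. If $\varrho>0$ is log-concave on a bounded open convex set of diameter $\ell$, every Lipschitz function $\theta$ satisfies

$$\min_c\int|\theta-c|^2\varrho\le\frac{\ell^2}{\pi^2}\int|\nabla\theta|^2\varrho . \tag{28}$$

For log-concave $\varphi$, we apply it in each cube with $\varrho=\varphi^2$ and $\theta=f/\varphi$. This gives

$$\int\varphi^2|\nabla(f/\varphi)|^2\ge\sum_{Q\in\mathcal P}m_Q\|(1_Q-P_Q)f\|^2 \tag{29}$$

for smooth $f$ of compact support. By density, such $f$ suffice to check Eq. (15).

The second fact is that the Gross-Pitaevskii ground state in a convex confining potential is log-concave for $g\ge0$ [13]. It is stated there for $\mathbb R^3$, with a proof that does not depend on the dimension. It extends to a bounded convex $V$ on $\Omega$ with hard walls, as follows. The convex potentials $V_k(x)=\inf_{y\in\Omega}[V(y)+k|x-y|]$ increase to $V$ in $\Omega$ and to $+\infty$ outside $\bar\Omega$. Their ground states have bounded energy, so a subsequence converges in $L^2$ and almost everywhere. By lower semicontinuity the limit is the ground state in $\Omega$, and log-concavity passes to the limit.

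**(a) Convex traps.** Let $V$ be convex, $g\ge0$, and $\psi>0$ the ground state. This includes harmonic traps of any anisotropy and box traps. Then $W\ge0$ and $\langle f,Lf\rangle=\int\psi^2|\nabla(f/\psi)|^2$. Equation (29) gives Eq. (15) with $\varphi=\psi$ and $U=0$, so $n_*=1$.

The partition $\{\Omega\}$ shows that we may take $\kappa=1/8$. A fixed trial function gives $|\mu|\lesssim1+g+\|V\|_\infty$, and the maximum principle gives $g\psi^2\le\mu-\inf V$. The number of equations is therefore

$$O\Big(\ln^{d+3}\frac{2+g+\|V\|_\infty}{\varepsilon}\Big). \tag{30}$$

This holds from the ideal gas to the Thomas-Fermi limit.

**(b) Double wells and other nonconvex traps.** Let $V=V_0-U$, with $V_0$ convex, $U\ge0$ and both bounded. Let $\psi>0$ be the ground state for $g\ge0$. We show that Eq. (15) holds with this same $U$ for every $g$. Let $\lambda_0$ be the lowest eigenvalue of $-\nabla^2+V_0$.

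If $\mu\le\lambda_0$, let $\varphi$ be the corresponding eigenfunction. Then $L+U\ge-\nabla^2+V_0-\lambda_0$, whose quadratic form is the left side of Eq. (29).

If $\mu>\lambda_0$, then $g>0$. Define

$$\mathcal E_V(f)=\int\Big[|\nabla f|^2+(V-\mu)f^2+\frac g2f^4\Big],$$

and let $\varphi>0$ minimize $\mathcal E_{V_0}$ without constraint. It is a ground state for its own norm, so it is log-concave. Since $L\ge0$, the identity

$$\mathcal E_V(f)-\mathcal E_V(\psi)=\langle f,Lf\rangle+\frac g2\int(f^2-\psi^2)^2$$

shows that $\psi$ is the only nonnegative minimizer of $\mathcal E_V$. On the other hand,

$$\mathcal E_V(\max\{\psi,\varphi\})+\mathcal E_{V_0}(\min\{\psi,\varphi\})=\mathcal E_V(\psi)+\mathcal E_{V_0}(\varphi)-\int_{\varphi>\psi}U(\varphi^2-\psi^2).$$

So $\max\{\psi,\varphi\}$ also minimizes $\mathcal E_V$, and $\varphi\le\psi$. It follows that $L+U\ge-\nabla^2+V_0+g\varphi^2-\mu$. The quadratic form of this operator is again the left side of Eq. (29), and Eq. (15) follows.

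Suppose that $U\le U_0$ and that $U$ vanishes outside a cube of side $b$. Bad cubes of level $j$ exist only if $4^j<16U_0$, and there are at most $(2^jb+2)^d$ of them. Each adds $2^d-1$ cubes to $\mathcal P_0$. Hence

$$n_*\lesssim(b^2U_0)^{d/2}+\ln(2+U_0), \tag{31}$$

independently of $g$ and $\varepsilon$.

For example, take a harmonic potential $V_h$ plus a nonnegative barrier of compact support. We may choose $V_0=\max\{V_h,t\}$, where $t$ is the supremum of $V$ on the barrier. Then $U$ vanishes where $V_h>t$. The gap $\kappa$, which is small for weak tunneling, enters only through its logarithm.

**(c) Arbitrary stable states.** For any $\psi$ and either sign of $g$, take $\varphi=1$ and $U=(\mu-V)_++3|g||\psi|^2$. Then $K+U\ge-\nabla^2$, so Eq. (15) holds, with $n_*\lesssim(1+\|U\|_\infty)^{d/2}$. This covers stable persistent currents and attractive condensates. The count is still polylogarithmic in $1/\varepsilon$, but $n_*$ can grow as a power of the physical parameters.

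## IV. Numerical cost

We next show that the equations can also be solved quickly. For this purpose we put the condensate on the $n=a^{-d}$ centers of the dyadic cubes of side $a=2^{-J}$. The scalar product is $a^d\sum_xf_x^*f'_x$, and $(\nabla^2f)_x=a^{-2}\sum_{y\sim x}(f_y-f_x)$, summed over the neighbors of $x$ in $\Omega$. Hard walls amount to a positive term in $V$ at the boundary sites.

We define $B$ from the lattice data and set $\Lambda=\ln(nB/\varepsilon)$. We assume Eq. (15), and that single sites are good, so that $M_J=m_J$. Equations (6)–(20) remain valid. The only change is in the proof of Eq. (17), where the kinetic loss becomes $2da^{-2}(\cosh\gamma a-1)\le6\gamma^2$. The total is still below $8\gamma^2$.

**The cell inequality on a lattice.** Let $b_x(z)$ be the product over the coordinates of $\cos^2[\pi(z_i-x_i)/2a]$, restricted to $|z_i-x_i|<a$. Between a wall and the nearest site we set the factor equal to one. Then $\sum_xb_x=1$ on $\Omega$.

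For a log-concave $\varphi$ put $\varphi_x^2=a^{-d}\int b_x\varphi^2$. We claim that, for every dyadic cube $Q$ and every mesh,

$$\min_c\sum_{x\in Q}\varphi_x^2|\theta_x-c|^2\le\frac{7h_Q^2}{a^2}\sum_{\{x,y\}\subset Q}\varphi_x\varphi_y|\theta_x-\theta_y|^2, \tag{32}$$

where the last sum runs over bonds.

To prove it we may assume $h_Q\ge2a$. The function $b_Q=\sum_{x\in Q}b_x$ is a product of plateaus with $\cos^2$ shoulders. It is log-concave, and its support is a box with sides at most $h_Q+a$. Set $\varrho=b_Q\varphi^2$, $p_x=b_x/b_Q$ and $\Theta=\sum_{x\in Q}p_x\theta_x$. Then

$$a^d\sum_{x\in Q}\varphi_x^2|\theta_x-c|^2=\int|\Theta-c|^2\varrho+\int\sum_{x\in Q}p_x|\theta_x-\Theta|^2\varrho .$$

At each point, $p$ is a product of one- or two-point probability distributions. Define

$$I=\sum_{\{x,y\}\subset Q}\frac{p_xp_y}{p_x+p_y}|\theta_x-\theta_y|^2,$$

with $0/0=0$. The variance is subadditive over independent variables, so $\sum p_x|\theta_x-\Theta|^2\le I$. Each one-dimensional factor $p$ obeys $p'^2=\pi^2a^{-2}p(1-p)$, so Jensen's inequality gives $|\nabla\Theta|^2\le\pi^2a^{-2}I$. Finally,

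$$\int\frac{p_xp_y}{p_x+p_y}\varrho\le a^d\min\{\varphi_x^2,\varphi_y^2\}\le a^d\varphi_x\varphi_y .$$

Equation (28) now gives Eq. (32), since $d(h_Q+a)^2+a^2\le7h_Q^2$.

With $\varphi=1$, case (c) holds for the usual finite-difference model. The sites are good once $16a^2\|U\|_\infty\le1$, and the bound on $n_*$ has no dependence on $a$.

For a convex trap we discretize so that the zero mode is preserved, as in the square-root approximation of diffusion operators [16]:

$$\psi_x=\Big(a^{-d}\int b_x\psi^2\Big)^{1/2},\qquad V_x=\mu-g\psi_x^2+\frac{(\nabla^2\psi)_x}{\psi_x}. \tag{33}$$

At interior points where $V$ is smooth, $V_x=V(x)+O(a^2)$. The vector $\psi_x$ is normalized and solves the lattice equation (1) exactly. For $f=\psi\theta$ we have

$$\langle f,Lf\rangle=a^{d-2}\sum_{\{x,y\}}\psi_x\psi_y|\theta_x-\theta_y|^2 .$$

Equation (32) therefore gives Eq. (15) with $U=0$. Thus $n_*=1$ and $\kappa=1/8$ on every mesh.

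**Solving the equations.** Each level serves as a preconditioner for the next coarser one. To start the process, let $H$ be the hopping matrix, with elements $a^{-2}$ between neighbors. Define $D_{J+1}=H+6a^{-2}$ and $M_{J+1}=M_J+D_{J+1}$. Then $A+M_{J+1}$ consists of $2\times2$ on-site blocks, so its inverse $R_{J+1}$ is known exactly.

For $1\le j\le J+1$ we have $0\le D_j\le96m_{j-1}$. The norm defined by $\|w\|_j^2=\langle w,(D_j+m_{j-1}/2)w\rangle$ is therefore a multiple of the usual norm, up to a factor $\sqrt{193}$. If $w=R_jD_jf$, Eq. (16) at level $j-1$ gives

$$\|w\|_j^2\le\mathrm{Re}\,\langle w,(A+M_j)w\rangle=\mathrm{Re}\,\langle w,D_jf\rangle\le\frac{192}{193}\,\|w\|_j\|f\|_j . \tag{34}$$

So $R_jD_j$ is a contraction with a universal ratio.

Given an approximation $\tilde R_j$ of $R_j$, we iterate

$$X\leftarrow X+\tilde R_j\,[S-(A+M_{j-1})X]. \tag{35}$$

Each step multiplies the error by $R_jD_j-(\tilde R_j-R_j)(A+M_{j-1})$. This is still a contraction with a universal ratio if $\|\tilde R_j-R_j\|\,\|A+M_{j-1}\|$ is below a numerical constant. The limit is the exact solution. The adjoint equation is treated in the same way with $\tilde R_j^\dagger$.

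Take $l=O(\Lambda)$, so that $\|A+M_j\|\le e^{O(\Lambda)}$ at all the frequencies. Fix a sufficiently small $\delta$ with $\ln(1/\delta)=O(\Lambda)$. We construct $\tilde R_j$ for $j=J,\dots,0$, with $\|\tilde R_j-R_j\|\le(J+1-j)\delta$.

1. Use Eq. (35) with $\tilde R_{J+1}=R_{J+1}$ to apply $R_J$ to the sum of the unit vectors of each color of sites, in either component. Cutting off around each site as in Eq. (20) gives the columns of $\tilde R_J$.
2. For $j=J,\dots,1$, solve Eqs. (19), using $\tilde R_j$ for $X$ and $\tilde R_{j+1}^\dagger$ for $Y$. Add level $j$ of Eq. (20) to $\tilde R_j$ to obtain $\tilde R_{j-1}$.

At each level, the cutoff error $e^{-r/16}$ and the iteration error are amplified by at most a fixed power of $n$. Thus $r=O(\Lambda)$ and $O(\Lambda)$ iterations keep the added error below $\delta$.

Each level contains $O(nr^d)$ numbers, so $\tilde R_j$ or its adjoint can be applied in $O(n\Lambda^{d+1})$ operations. There are $O(\Lambda^{d+1})$ equations per frequency. Hence $\tilde R_0$ costs $O(n\Lambda^{2d+3})$ operations.

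For the last level write $M_0=\Phi\Phi^\dagger$, where $\Phi$ has $2n_*$ columns. Then

$$A^{-1}=R_0+R_0\Phi\,(1-\Phi^\dagger R_0\Phi)^{-1}\Phi^\dagger R_0 . \tag{36}$$

The inverse in the middle equals $1+\Phi^\dagger A^{-1}\Phi$, whose norm is $e^{O(\Lambda)}$ by Eq. (9). Replacing $R_0$ with $\tilde R_0$ therefore causes an error $\delta e^{O(\Lambda)}$. We take the resulting operator as $\tilde R(\omega)$ in Eq. (25). This step costs $O(nn_*\Lambda^{d+1}+nn_*^2)$ operations.

The projection $\Pi$ is handled by storing $\tilde Rz_\pm$ and $\tilde R^\dagger z_\pm$. Since $\|K_\perp\|\lesssim B+a^{-2}$, Eqs. (13) and (14) give $\|\Gamma-\tilde\Gamma\|\le\varepsilon$ when we choose first $l$ and then $\delta$. A site belongs to $O(r^d)$ cubes $Q^+$ of each level $j\ge1$, which bounds the cost of one matrix element.

**Result 2.** *Under the assumptions of this section, a representation of $\tilde\Gamma$ with $\|\Gamma-\tilde\Gamma\|\le\varepsilon$ can be computed deterministically in*

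$$O\big(n\Lambda^{2d+5}+n\,n_*^2\Lambda^2\big) \tag{37}$$

*arithmetic operations. Any matrix element then takes $O(\Lambda^{d+3}+n_*\Lambda^2)$ operations. For a convex trap discretized by Eq. (33), $n_*=1$ at every coupling.*

The matrix $\Gamma$ also contains the anomalous correlations. Higher order correlation functions on the lattice then follow from Wick's theorem.

## V. Finite temperature

Let $n_T(E)=(e^{E/T}-1)^{-1}$. At temperature $T$, Eq. (5) is replaced by

$$C_T(x,y)=\sum_\lambda\nu_\lambda\,u_\lambda^*(x)u_\lambda(y),\qquad\nu_\lambda=1_{E_\lambda<0}+n_T(|E_\lambda|), \tag{38}$$

and $\Gamma_T=\sum_\lambda\nu_\lambda|w_\lambda\rangle\langle w_\lambda|$. The sums run over both signs of the energy. The temperature affects the derivation in two places.

The first is the weight, which becomes $\nu_\lambda=|E_\lambda|F_T(E_\lambda^2)-\frac12\mathrm{sgn}\,E_\lambda$, with

$$F_T(s)=\frac{\coth(\sqrt s/2T)}{2\sqrt s}=\sum_{k\in\mathbb Z}\frac{T}{s+(2\pi kT)^2}\le\frac1{2\sqrt s}+\frac Ts . \tag{39}$$

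So $F_T/(1+T)$ has both properties (10). We keep the same frequencies and determine $\alpha_k(T)$ from Eq. (12) with $F_T$ in place of $F$. The bounds (13) and (14) are multiplied by $1+T$.

The second is the continuity estimate. Equation (22) gives $H_0u_\lambda=E_\lambda u_\lambda-y_\lambda$. Using $n_T(|E|)\le2T^2/E^2$, $|E_\lambda|\ge\kappa$ and Eq. (7), we find

$$\sum_\lambda n_T(|E_\lambda|)\,|\langle f,H_0u_\lambda\rangle|^2\le4T^2\sum_\lambda\Big(|\langle f,u_\lambda\rangle|^2+\frac{|\langle f,y_\lambda\rangle|^2}{\kappa^2}\Big)\lesssim T^2B^5\|f\|^2 . \tag{40}$$

Since $\|H_0^{-1/8}\|\le1$, the same bound holds with $H_0^{7/8}$ in place of $H_0$. Adding Eq. (23), we see that $\xi(x)=(\sqrt{\nu_\lambda}\,u_\lambda(x))_\lambda$ satisfies Eq. (24) with $(1+T)B^{5/2}$ in place of $B^{3/2}$.

The bounds (26) thus grow by at most a factor of order $(1+T)^2B^2$. The factor $B^2$ is absorbed in the choice of $\eta$, $l$ and $J$.

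**Result 3.** *One set of solutions of Eqs. (19), of the size given in Result 1, determines $C_T$ for all $T\ge0$. The error is at most $\varepsilon(1+T)^2$, both uniformly in $x,y$ and in trace norm. On the lattice, the data of Result 2 give $\Gamma_T$ with error at most $\varepsilon(1+T)$.*

Only the numbers $\alpha_k$ in Eq. (25) depend on $T$. Once the matrix in Eq. (12) has been inverted, updating them takes $O(\Lambda^4)$ operations. An absolute error $\varepsilon$ for all $T\le T_{\max}$ only adds $2\ln(1+T_{\max})$ to $\Lambda$.

## VI. Conclusion

The method of Ref. [4] needs one equation with a nonlocal source for each point $y$. We have shown that, for a convex trap, polylogarithmically many equations with explicit sources give $G^{(1)}(x,y)$ for all points and all temperatures, with a proved error. On a lattice the total work is nearly linear in the number of sites, compared with $n^3$ for diagonalization and $n^2$ for selected inversion in three dimensions. The coupling constant enters only through a logarithm. For ground states in other traps there is one more parameter, $n_*$, which is bounded independently of the coupling.

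These results are analytical, and we have made no numerical tests. The constants and the powers of $\Lambda$ are large and have not been optimized, so the lattice size at which the method becomes competitive is not known. The operation count assumes exact arithmetic and a known condensate wave function. Result 2 concerns the lattice model, whose discretization error we have not estimated, whereas Result 1 holds directly in the continuum.
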